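\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde O}
\newcommand{\Tt}{\widetilde\Theta}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cov}{Cov}

\title{The Space--Approximation Tradeoff for Maximum Matching Size\\
in Dynamic Streams of Bounded Arboricity Graphs}
\author{Claude}
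\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-.5in}
\begin{abstract}
McGregor recently showed that one pass over an insert-delete stream and $\Ot(n^{2/3})$ space suffice to approximate the maximum matching size of a graph of arboricity $\alpha$ within a factor $(1+\eps)(\alpha+2)$. We improve the approximation factor and determine what the improvements cost. For every $\alpha$ we find the best factor achievable in $\Ot(n^{2/3})$ space, and we show that any smaller factor needs $\Omega(n^{3/4})$ space. We achieve factor $\alpha+1+\eps$ in $\Ot(n^{3/4})$ space and factor $\alpha/2+O(\sqrt\alpha)$ in $\Ot(n^{5/6})$ space. For every factor $r$ between $3$ and $\alpha$, the optimal space is $n^{1-\Theta(\sqrt{r/\alpha})}$. For bipartite graphs we characterize the optimal space, up to polylogarithmic factors, for every $r\in(1,\alpha+1)$ outside a discrete set. The algorithms are linear sketches, and the lower bounds hold for all one-pass algorithms.
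\end{abstract}

\section{Introduction}
A graph has arboricity at most $\alpha$ if its edges can be split into $\alpha$ forests. Such a graph on $n$ vertices has fewer than $\alpha n$ edges, so the natural streaming question is how well the size $\mu$ of its maximum matching can be estimated in $o(n)$ space. The question was raised by Esfandiari et al.~\cite{EHLMO} and has been pursued in several stream models~\cite{BGMMSVZ,CCEHMMV,CJMM,MV,AKL,Jowhari,KMST,McG}.

In the dynamic model, where edges are both inserted and deleted, McGregor~\cite{McG} recently reduced the space for a one-pass $(1+\eps)(\alpha+2)$-approximation from $\Ot(n^{4/5})$ to $\Ot(n^{2/3})$. The factor $\alpha+2$ is inherited from a degree statistic of Bury et al.~\cite{BGMMSVZ}. This paper asks how far that factor can be lowered, and at what price.

\paragraph{Our Results.} An \emph{$r$-approximation} is a number between $\mu$ and $r\mu$. Only the final graph of the stream is assumed to have arboricity at most $\alpha$. Let
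\[
 \rho_\alpha=\begin{cases}
 2 & \text{if }\alpha=1,\\
 \alpha+2-\frac{2}{\alpha+2} & \text{if $\alpha$ is even},\\
 \alpha+2 & \text{if $\alpha\ge3$ is odd}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Fix an integer $\alpha\ge1$ and a real $r>1$. The optimal space for a one-pass $r$-approximation in dynamic streams, on graphs of arboricity at most $\alpha$, is
\begin{enumerate}
\item[(a)] $\Ot(n^{2/3})$ if $r>\rho_\alpha$, and $\Omega(n^{3/4})$ if $r<\rho_\alpha$;
\item[(b)] $\Tt(n^{3/4})$ if $\alpha+1<r<\rho_\alpha$;
\item[(c)] $\Tt(n^{5/6})$ if $\alpha/2+2\sqrt\alpha+4\le r<\alpha$;
\item[(d)] $n^{1-\Theta(\sqrt{r/\alpha})}$ if $3\le r\le\alpha$, where the constants in the exponent are absolute.
\end{enumerate}
\end{theorem}

The upper bound in (a) is McGregor's algorithm with a sharp analysis of its statistic. The other upper bounds use new estimators. Part (d) shows that a factor independent of $\alpha$ is possible in polynomially sublinear space. It also shows that the factor must grow linearly with $\alpha$ if the space is limited to, say, $n^{0.99}$.

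Parts (b) and (c) are two steps of a staircase that continues down to $r=1$.

\begin{theorem}\label{thm:stairs}
For every $\alpha\ge1$ there are thresholds $\alpha+1=R_1\ge R_2\ge R_3\ge\cdots$, with limit $1$ and with $R_t=\Theta(1+\alpha/t^2)$, such that the following holds for every $t\ge2$. The optimal space for a one-pass $r$-approximation in dynamic streams is
\[
 \Tt\bigl(n^{1-1/(2t)}\bigr)
\]
on bipartite graphs of arboricity at most $\alpha$ if $R_t<r<R_{t-1}$, and on all graphs of arboricity at most $\alpha$ if $R_t+C_0R_t^{2/3}<r<R_{t-1}$. Here $C_0$ is an absolute constant.
\end{theorem}

Our algorithms succeed with high probability and allow any number of deletions. Our lower bounds apply to algorithms that succeed with probability $2/3$, even if the stream has $O(n^2)$ updates and describes a simple graph at all times.

The thresholds are defined by an extremal problem in Section~\ref{sec:local}, and we have no closed form for them. We do not settle the exact exponent at the thresholds themselves or, for non-bipartite graphs, throughout the windows of width $C_0R_t^{2/3}$ above them. We also do not study how small the space can be made when $r>\rho_\alpha$.

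\paragraph{Previous Work.}
The one-pass bound that preceded~\cite{McG} is due to Chitnis et al.~\cite{CCEHMMV} and Bury et al.~\cite{BGMMSVZ}. Konrad et al.~\cite{KMST} obtained the factor $(1+\eps)(\alpha+2)$ with three passes and $\Ot(\sqrt n)$ space. Without deletions, that factor needs only polylogarithmic space~\cite{CJMM,MV}. Factor $2+\eps$ was known for trees~\cite{EHLMO}. In the adjacency-list model, Ghorbani and Jowhari reached $(1+\eps)(\alpha+1)$; see~\cite{Jowhari,McG}.

On the other side, Assadi et al.~\cite{AKL} showed that an $r$-approximation in dynamic streams needs $\Omega(\sqrt n/r^{5/2})$ bits on graphs of arboricity $O(r)$. Factor $1+\eps$ needs $n^{1-O(\eps)}$ space even without deletions~\cite{BGMMSVZ}, by a reduction from the hidden hypermatching problem of Verbin and Yu~\cite{VY}. For bounded arboricity and $r\ge2$, we know of no published lower bound above $\sqrt n$.

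The closest techniques are those of Kallaugher, Kapralov and Price~\cite{KKP}. They showed that vertex sampling is an optimal linear sketch for counting a fixed subgraph in bounded-degree graphs. Their hard instances are padded with many disjoint edges, which would dominate the matching in our problem. We pad with a few large stars instead, and this calls for a different argument. We borrow from Dark and Konrad~\cite{DK} the device of inserting a dense random graph and deleting most of it. Kapralov et al.~\cite{KMNT} used high-girth graphs with equal small-subgraph counts and different matching sizes to prove sampling lower bounds. The duality between polynomial estimators and moment matching is familiar from distribution estimation~\cite{WY}.

\paragraph{Notation and Assumptions.}
The final graph $G=(V,E)$ is simple, with $n$ vertices, $m$ edges and degrees $d_v$. The stream does not depend on the algorithm's coins. We write $e(U)$ for the number of edges inside $U\subseteq V$ and $\sub(F,G)$ for the number of copies of $F$ in $G$. Edge sets are identified with the graphs they span.

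Let $\cG$ be the class of graphs of arboricity at most $\alpha$, and let $\cB$ be its bipartite members. By the Nash-Williams theorem, $G\in\cG$ if and only if $e(U)\le\alpha(|U|-1)$ for all nonempty $U$. The class $\cG$ is closed under taking subgraphs, taking disjoint unions and adding a vertex of degree at most $\alpha$.

Space is measured in bits, and tildes hide factors polylogarithmic in $n$. Hidden constants in bounds on approximation ratios are absolute. Elsewhere they may depend on $\alpha$, $r$, $t$ and the other objects fixed independently of $n$.

\section{Technical Overview}\label{sec:overview}

\subsection{From Degree Statistics to Local Statistics}\label{sec:local}
The statistic of Bury et al.~\cite{BGMMSVZ} is
\[
 Q=m-\sum_v f_v,\qquad\text{where } f_v=\max\{d_v-D,0\}\text{ and }D=\alpha+1 .
\]
McGregor's algorithm uses $\Ot(\eps^{-4/3}\alpha^{4/3}n^{2/3})$ space and, with high probability, returns a number $M_{\rm est}$ with
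\begin{equation}\label{eq:mcg}
 \mu\le M_{\rm est}\le(1+\eps)Q;
\end{equation}
see the proof of Theorem 1 in~\cite{McG}.

To do better than $Q$, we look at several adjacent vertices at once. Fix an integer \emph{cap} $\Delta\ge\alpha$. Call a vertex \emph{heavy} if its degree exceeds $\Delta$ and \emph{light} otherwise, and let $H$ be the set of heavy vertices. A \emph{$t$-local statistic} is a function of the form
\begin{equation}\label{eq:local}
 \Phi(G)=a|H|+\sum_X\phi(X).
\end{equation}
Here $a$ is a constant, and $X$ ranges over the nonempty sets of at most $t$ light vertices for which $G[X]$ is connected. The real number $\phi(X)$ depends only on the isomorphism type of $G[X]$ when each vertex is labeled by its degree in $G$.

We say that $\Phi$ has \emph{ratio $R$} on a class if $\mu\le\Phi\le R\mu$ throughout that class. For $t\ge2$, let $R_t$ and $R'_t$ be the infima of the ratios of $t$-local statistics, over all caps, on $\cB$ and on $\cG$ respectively. Set $R_1=\alpha+1$. The next lemma is proved in Section~\ref{sec:ratios}.

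\begin{lemma}[Ratios]\label{lem:ratios}
On $\cG$ we have $\mu\le Q\le\rho_\alpha\mu$. Moreover, for all $t\ge2$ and $\eps\in(0,1]$:
\begin{enumerate}
\item[(i)] $\alpha\le R_2\le R'_2\le\alpha+1$ and $R'_3<\alpha/2+2\sqrt\alpha+4$;
\item[(ii)] $\alpha/(2t^2)\le R_t\le R'_t\le2+\eps+O(\alpha/(\eps t^2))$, and $R'_t\to1$ as $t\to\infty$;
\item[(iii)] $R'_t\le R_t+O(R_t^{2/3})$.
\end{enumerate}
\end{lemma}

\subsection{Estimation via Vertex Sampling}
A $t$-local statistic can be estimated by sampling vertices at rate $p\approx\mu^{-1/t}$. The neighborhoods that we need can be recovered in space about $p\cdot\min\{n,\mu^2\}$. This quantity is largest at $\mu=\sqrt n$, which explains the exponent in the following lemma (proved in Section~\ref{sec:estimator}).

\begin{lemma}[Estimator]\label{lem:estimator}
Let $t\ge2$. There is a one-pass $r$-approximation using $\Ot(n^{1-1/(2t)})$ space on $\cB$ for every $r>R_t$, and on $\cG$ for every $r>R'_t$.
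\end{lemma}

\subsection{Lower Bounds via Hard Pairs}
Call $(G_0,G_1)$ a \emph{$(t,r)$-hard pair} if $\mu(G_1)>r\mu(G_0)$ and
\[
 \sub(F,G_0)=\sub(F,G_1)\qquad\text{for every connected $F$ with }1\le\mu(F)<t .
\]
Informally, an algorithm must examine $t$ disjoint edges together to tell such graphs apart. We plant about $\sqrt n$ copies of $G_0$ or of $G_1$. Next to them we place a slightly smaller number of stars with about $\sqrt n$ edges each. The stars hardly affect $\mu$, but they leave an $s$-bit algorithm with only $O(s/n)$ information about a typical edge. So the algorithm needs $\sqrt n\,(s/n)^t=\Omega(1)$. Section~\ref{sec:lower} makes this precise.

\begin{lemma}[Hard Pairs Require Space]\label{lem:lower}
Let $t\ge2$ and $\cC\in\{\cB,\cG\}$. If $\cC$ contains a $(t,r)$-hard pair, then every one-pass $r$-approximation on $\cC$ uses $\Omega(n^{1-1/(2t)})$ space.
\end{lemma}

If there is no hard pair, then linear programming duality gives a combination of subgraph counts that approximates $\mu$. Section~\ref{sec:pairs} converts this combination into a statistic of the kind considered above, with no loss in the ratio. This is why the upper and lower bounds meet.

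\begin{lemma}[Hard Pairs Exist]\label{lem:pairs}
If $t\ge2$ and $1<r<R_{t-1}$, then $\cB$ contains a $(t,r)$-hard pair. If $1<r<\rho_\alpha$, then $\cG$ contains a $(2,r)$-hard pair.
\end{lemma}

\subsection{Combining the Bounds (Proofs of Theorems~\ref{thm:main} and~\ref{thm:stairs})}
\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
A $t$-local statistic is also $(t+1)$-local, so the properties of the thresholds follow from Lemma~\ref{lem:ratios}(i) and (ii). The upper bounds follow from Lemmas~\ref{lem:estimator} and~\ref{lem:ratios}(iii). The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:pairs}, since $\cB\subseteq\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in (a) follows from~\eqref{eq:mcg} and $Q\le\rho_\alpha\mu$. The other upper bounds follow from Lemmas~\ref{lem:ratios} and~\ref{lem:estimator}. We take $t=2$ in (b) and $t=3$ in (c). In (d) we take $\eps=1/2$ and let $t$ be a sufficiently large constant times $\sqrt{\alpha/r}$.

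The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:pairs}. We take $t=2$ in (a) and (b), and $t=3$ in (c), where $r<\alpha\le R_2$. In (d), let $t\ge2$ satisfy $R_t\le r<R_{t-1}$. Then $\alpha/(2t^2)\le r$, so the space is $\Omega(n^{1-\sqrt{r/(2\alpha)}})$.
\end{proof}

\section{Preliminaries}\label{sec:tools}

\paragraph{Barriers.} For every $A\subseteq V$ we have $\mu\le|A|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the components of $G-A$. By the Tutte--Berge formula, equality holds for some $A$ for which all these components have odd size. We call such an $A$ a \emph{barrier}.

\paragraph{Markov's Inequality for Polynomials.} Suppose that a polynomial $p$ of degree at most $t$ takes values in $[0,B]$ on $\{0,1,\dots,J\}$, where $J\ge2t^2$. Then
\begin{equation}\label{eq:markov}
 |p(1)-p(0)|\le2t^2B/J .
\end{equation}
Indeed, if $\lambda=\max_{[0,J]}|p'|$, then $p([0,J])$ is an interval of length at most $B+\lambda$, and Markov's inequality gives $\lambda\le t^2(B+\lambda)/J$. This is the argument used in~\cite{NS}.

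\paragraph{Subgraph Expansions.} Let $\Gamma$ be a graph invariant that is additive over components and zero on a single vertex. M\"obius inversion gives its unique multilinear expansion in the edge indicators:
\begin{equation}\label{eq:mobius}
 \Gamma(G)=\sum_{F\subseteq E}\gamma_F,\qquad \gamma_F=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\,\Gamma(F').
\end{equation}
By additivity, $\gamma_F=0$ unless $F$ is nonempty and connected.

\paragraph{Lifts.} An \emph{$N$-lift} $\widetilde K$ of a loopless multigraph $K$ replaces every vertex by $N$ copies, and every edge by a perfect matching between the copies of its endpoints. Forests lift to forests, so $\cG$ is closed under lifts. Fractional matchings can be lifted and projected. Hence a bipartite $N$-lift has $\mu(\widetilde K)=N\mu^*(K)$, where $\mu^*$ is the fractional matching number.

It is well known that $K$ has bipartite lifts of arbitrarily large girth. To see this, start from the bipartite double cover. A random $2$-lift creates no shorter cycles and preserves the expected number of shortest cycles, while the trivial $2$-lift doubles that number. So some $2$-lift reduces it, and we can iterate.

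For a tree $T$, let $\imm(T,K)$ count the \emph{immersions} of $T$ in $K$. These are the homomorphisms, acting on vertices and edges, that are injective on the edges at each vertex. Each immersion lifts in exactly $N$ ways. If $\widetilde K$ has girth greater than $t$, then its connected sets of at most $t$ vertices induce trees, and
\begin{equation}\label{eq:imm}
 \sub(T,\widetilde K)=N\imm(T,K)/|\Aut(T)|\qquad\text{for trees $T$ on at most $t$ vertices.}
\end{equation}
The same holds if the vertices carry labels that all maps must preserve.

\paragraph{High-Degree Vertices.} We will often count such vertices separately and remove them.

\begin{lemma}\label{lem:heavy}
Let $G\in\cG$, let $\Delta\ge\alpha$ be an integer, and let $U$ be any set of vertices of degree greater than $\Delta$. Then $|U|\le\bigl(2+\frac{2\alpha}{\Delta+1-\alpha}\bigr)\mu$. If $\Delta\ge4\alpha$, then also
\[
 \mu\le|U|+\mu(G-U)\le(1+12\alpha/\Delta)\mu .
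\]
\end{lemma}
\begin{proof}
The endpoints of a maximum matching form a vertex cover of size $2\mu$. If $j$ vertices of $U$ lie outside it, then $(\Delta+1)j\le\alpha(j+2\mu)$. This proves the first claim.

The inequality $\mu\le|U|+\mu(G-U)$ holds for every set $U$. For the last inequality, let $A$ be a barrier and $U'=U\setminus A$. The set $A$ and the non-singleton components of $G-A$ have at most $3\mu$ vertices in total, and they contain all neighbors of $U'$. Hence $\Delta|U'|/2\le\alpha(3\mu+|U'|)$, and so $|U'|\le12\alpha\mu/\Delta$. Finally, the set $A\setminus U$ shows that $\mu(G-U)\le\mu-|A\cap U|$.
\end{proof}

\section{The Estimator}\label{sec:estimator}
This section proves Lemma~\ref{lem:estimator}. Fix a $t$-local statistic $\Phi$ with ratio $R<r$ on the class in question, and a small constant $\eps>0$. An edge counter detects the empty graph, so assume $\mu\ge1$.

We run one sketch for each guess $k=1,2,4,\dots,O(n)$. In parallel we run McGregor's algorithm, whose space is within our budget because $t\ge2$. Its output selects a guess with $\mu\le k=O(\mu)$, and only that guess has to give a correct answer. If $k\le n^{1/4}$, the sketch of Chitnis et al.~\cite{CCEHMMV} computes $\mu$ exactly, with high probability, in $\Ot(k^2)$ space. The larger guesses use sampling.

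\subsection{Sampling the Terms}
For $d\le\alpha$, the value $\phi_d$ of $\phi$ on a single vertex of degree $d$ is zero. This is because $\Phi(K_{d,j})=ad+j\phi_d$ stays bounded as $j\to\infty$.

Regard each heavy vertex as a singleton term of~\eqref{eq:local} with value $a$. By Lemma~\ref{lem:heavy}, only $O(\mu)$ singleton terms are nonzero. Every larger term contains a light endpoint of a fixed maximum matching, and every vertex lies in $O(1)$ terms. Thus there are $O(\mu)$ nonzero terms, and each meets $O(1)$ others.

Sample a set $S\subseteq V$ at rate $p=k^{-1/t}$ with $\Theta(\log n)$-wise independence, and let
\[
 \widehat\Phi=\sum_{\text{terms }X\subseteq S}p^{-|X|}\phi(X).
\]
This is an unbiased estimate of $\Phi$. Disjoint terms are uncorrelated, and intersecting terms $X,X'$ have covariance $O(p^{-|X\cap X'|})=O(k)$. The variance is therefore $O(\mu k)=O(\mu^2)$. A median of means of $O(\log n)$ independent copies is within $\eps\mu$ of $\Phi$ with high probability.

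To evaluate $\widehat\Phi$, we need to know which sampled vertices are heavy, and we need the neighborhoods $N(v)$ of the others. Suppose first that $k\ge\sqrt n$. For each $v\in S$ we maintain the sums $\sum_{u\in N(v)}u^j$ for $0\le j\le\Delta$, treating vertices as integers. They give $d_v$, and by Newton's identities they determine $N(v)$ when $d_v\le\Delta$. We abort in the unlikely event that $|S|>2pn$. The space is $\Ot(pn)=\Ot(n^{1-1/(2t)})$.

\subsection{Neighborhood Recovery via Hashing}
Now let $n^{1/4}<k<\sqrt n$, so that we cannot afford a counter for each sampled vertex. We first remove the vertices of very large degree. The degrees sum to at most $2\alpha n$, so a Count-Min sketch~\cite{CM} of size $\Ot(n/k)=\Ot(n^{3/4})$ estimates all of them to within $k/4$. Let $U$ be the set of vertices with estimate at least $3k/4$. Then $U$ contains every vertex of degree at least $k$, and no vertex of degree less than $k/2$. By Lemma~\ref{lem:heavy},
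\[
 \mu\le|U|+\Phi(G-U)\le(R+o(1))\mu .
\]
The sample $S$ is independent of $U$, so we may apply the estimator above to $G-U$. For this it suffices to recover every edge $uv$ with $u\in S$ and $d_u,d_v\le k$. We use a rectangular version of the hashing scheme of~\cite{CCEHMMV}.

Choose pairwise independent hash functions $h_1:V\to[\lceil24pk\rceil]$ and $h_2:V\to[12k]$. Assign each ordered pair $(u,v)$ with $u\in S$ and $uv\in E$ to the cell $(h_1(u),h_2(v))$. Each cell stores the number of its pairs and the sum of their identifiers. A cell whose final count is one therefore reveals an edge of $G$.

Let $C$ be a vertex cover of size at most $2k$. The Chernoff bound for limited independence~\cite{SSS} shows that, with high probability, $|(C\cup N(v))\cap S|\le6pk$ for all $v$ with $d_v\le k$. Fix a pair $(u,v)$ that we need to recover. With probability at least $1/2$, both of the following hold:
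\begin{itemize}
\item under $h_1$, the vertex $u$ collides with no other vertex of $(C\cup N(v))\cap S$;
\item under $h_2$, the vertex $v$ collides with no other vertex of $C\cup N(u)$.
\end{itemize}
In that case $(u,v)$ is alone in its cell. Indeed, any pair $(u',v')$ in the cell has an endpoint in $C$. If $u'\in C$, then $u'=u$, so $v'\in N(u)$ and $v'=v$. The case $v'\in C$ is symmetric.

Hence $O(\log n)$ independent tables recover all the required edges with high probability. They use $\Ot(pk^2)=\Ot(n^{1-1/(2t)})$ space.

In both ranges of $k$, we divide the estimate by $1-\eps$. For small enough $\eps$, the result is an $r$-approximation. All counters are linear in the edge vector and can be stored modulo a number polynomial in $n$, so the length of the stream does not matter. This proves Lemma~\ref{lem:estimator}.

\section{The Ratios of Local Statistics}\label{sec:ratios}
This section proves Lemma~\ref{lem:ratios}. Clearly $R_t\le R'_t$.

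\subsection{Statistics on One, Two and Three Vertices}
Let $W$ be the set of vertices of degree exactly $D$, and let $Q'=Q-e(W)/2$.

\begin{lemma}\label{lem:Q}
Every $G\in\cG$ satisfies $\mu\le Q'\le D\mu$ and $Q\le\rho_\alpha\mu$.
\end{lemma}
\begin{proof}
For the lower bound, let $U=\{v:d_v>D\}$. Give weight $1/2$ to the edges inside $W$ and weight $1$ to the other edges of $G-U$. Then
\[
 Q'=|U|+\bigl(\alpha|U|-e(U)\bigr)+\text{weight}(G-U).
\]
Call a component $C$ of $G-U$ \emph{bad} if it is a tree contained in $W$. A bad component has weight $(|C|-1)/2$. Any other component with an edge has weight at least $|C|/2$. If there are $j$ bad components, the weight of $G-U$ is therefore at least $\mu(G-U)-j/2$. A bad component $C$ meets exactly $D|C|-(|C|-1)=\alpha|C|+1$ edges, all of them inside $C\cup U$. The arboricity bound for the union of $U$ and the bad components thus gives $j\le\alpha|U|-e(U)$. Hence $Q'\ge|U|+\mu(G-U)\ge\mu$.

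For the upper bounds, let $A$ be a barrier. For a component $C$ of $G-A$, write $c=|C|$ and
\[
 q(C)=\sum_{v\in C}\bigl(|N(v)\cap C|-2f_v\bigr).
\]
Then $Q\le D|A|+\sum_Cq(C)/2$, whereas $\mu=|A|+\sum_C(c-1)/2$. So it suffices to prove
\[
 q(C)\le\rho_\alpha(c-1)\qquad\text{and}\qquad q(C)-e(C\cap W)\le D(c-1).
\]
If $c\le D$ or $\alpha=1$, both follow from $q(C)\le2e(C)\le D(c-1)$. So let $c>D$ and $\alpha\ge2$. Each summand of $q(C)$ is an integer that is at most $D$, with equality only if $v\in W$ and $N(v)\subseteq C$.

If $D$ is even, then $q(C)\le Dc\le(D+1)(c-1)$. If $D$ is odd, then $c\ge D+2$, and since $q(C)$ is even we get $q(C)\le Dc-1\le(D+\frac{D-1}{D+1})(c-1)$. This proves the first inequality.

If no summand equals $D$, then $q(C)\le(D-1)c\le D(c-1)$. Otherwise some $v\in C\cap W$ has $D$ neighbors in $C$. Each of them either has summand at most $D-1$ or is joined to $v$ by an edge inside $C\cap W$. This proves the second inequality.
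\end{proof}

\paragraph{Two Vertices.} Take a cap $\Delta\ge4\alpha$. Form $G^+\in\cG$ by deleting the edges inside $H$ and attaching $D+1$ new leaves to each vertex of $H$. Then $\mu(G^+)=|H|+\mu(G-H)$ and
\[
 Q'(G^+)=D|H|+e(V\setminus H)-\sum_{v\notin H}f_v-e(W)/2,
\]
where the right side is evaluated in $G$. This is a $2$-local statistic of $G$. By Lemmas~\ref{lem:heavy} and~\ref{lem:Q}, it has ratio $D(1+12\alpha/\Delta)$. Letting $\Delta\to\infty$ gives $R'_2\le\alpha+1$.

\paragraph{Three Vertices.} Take $\Delta=\alpha+\lceil2\sqrt\alpha\rceil-1$. Let $K=G-H$ have degrees $k_v$, and give each edge $uv$ of $K$ the weight $1-(k_u+k_v-2)/(2\Delta)\in[0,1]$. The total weight $w$ equals the number of edges of $K$ minus $1/\Delta$ times the number of its two-edge paths. So $|H|+w$ is $3$-local.

We have $w=\sum_vk_v(\Delta+1-k_v)/(2\Delta)$. Each non-isolated vertex contributes at least $1/2$, so $w\ge\mu(K)$. On the other hand, the weight at each vertex is at most $B=(\Delta+1)/2$. A set of $c$ vertices therefore spans weight at most $\min\{\binom c2,Bc/2\}\le(B+1)(c-1)/2$. A barrier of $K$ now gives $w\le(B+1)\mu(K)$. Lemma~\ref{lem:heavy} gives $|H|\le(2+\sqrt\alpha)\mu$, and hence $R'_3\le\alpha/2+2\sqrt\alpha+7/2$.

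\subsection{Statistics from the Matching Polynomial}
Let $\Delta=\lceil24\alpha/\eps\rceil$ and $K=G-H$. The Heilmann--Lieb theorem~\cite{HL} states that
\[
 \sum_{M\text{ a matching of }K}x^{|M|}=\prod_{i=1}^{\mu(K)}(1+y_ix)\qquad\text{with real }y_i\in(0,4\Delta].
\]
By Newton's identities, $\sum_iy_i^j$ is a polynomial of degree at most $j$ in the edge indicators, for each $j\ge1$. It is additive over components. By~\eqref{eq:mobius}, it is therefore a combination of counts of connected subgraphs with at most $j$ edges, a fact that goes back to Godsil~\cite{Godsil}. Consequently, $|H|+\sum_iP(y_i)$ is $t$-local for every polynomial $P$ of degree less than $t$ with $P(0)=0$.

These roots were used to study matchings in graph limits in~\cite{ACFK}. The scale $t\approx\sqrt\Delta$ that appears below is known from approximate counting~\cite{BGKNT,Barvinok}.

Let $M$ be a uniformly random matching of $K$, so that $\E|M|=\sum_iy_i/(1+y_i)$. For an edge $uv$, the probability that neither endpoint is covered equals $\Pr[uv\in M]$. This is at most the probability that both are covered. So at least one endpoint is covered in expectation. Summing over a maximum matching gives
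\[
 \mu(K)\le\sum_i\frac{2y_i}{1+y_i}\le2\mu(K).
\]
Let $T_{t-1}$ be the Chebyshev polynomial, and put $\kappa=T_{t-1}(1+\frac1{2\Delta})\ge1+\frac{(t-1)^2}{2\Delta}$. Define
\[
 P(y)=\frac{2y}{1+y}\cdot\frac{\kappa-T_{t-1}(1-\frac y{2\Delta})}{\kappa-1}.
\]
The second factor vanishes at $y=-1$, so $P$ is a polynomial of degree $t-1$. On $[0,4\Delta]$, that factor lies between $1$ and $\frac{\kappa+1}{\kappa-1}\le1+\frac{4\Delta}{(t-1)^2}$. Together with Lemma~\ref{lem:heavy}, this gives
\[
 R'_t\le(2+\eps)\Bigl(1+\frac{4\Delta}{(t-1)^2}\Bigr)=2+\eps+O\Bigl(\frac{\alpha}{\eps t^2}\Bigr).
\]

To see that $R'_t\to1$, note that $\prod_iy_i$ counts the maximum matchings and so is at least $1$. Hence at most $\eps\mu(K)$ of the $y_i$ are smaller than $\eta=(4\Delta)^{-1/\eps}$. Choose a polynomial $P$ with $P(0)=0$ that is within $\eps$ of $\min\{1,y/\eta\}$ on $[0,4\Delta]$. Then $\sum_iP(y_i)$ is within $2\eps\mu(K)$ of $\mu(K)$. For small $\eps$, rescaling gives a local statistic of ratio $1+O(\eps)$.

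\subsection{Limits of Local Statistics}\label{sec:padding}
Let $\Phi$ be $t$-local with ratio $R$ on $\cB$. For a bipartite graph $K$ of maximum degree at most $\alpha$, let $\Psi(K)$ be the sum $\sum_X\phi(X)$ evaluated on $K$ with every degree label replaced by $\alpha$. We claim that
\begin{equation}\label{eq:psi}
 \mu(K)\le\Psi(K)\le R\mu(K).
\end{equation}
Take $N$ copies of $K$, and add $\alpha$ new vertices on each side of the bipartition. Raise the degree of every old vertex to $\alpha$ by joining it to new vertices on the opposite side, in the same way in every copy. The resulting graph is in $\cB$. Its matching size is $N\mu(K)+o(N)$, and its value under $\Phi$ is $N\Psi(K)+o(N)$. Letting $N\to\infty$ proves~\eqref{eq:psi}.

The value of $\Psi$ on a star with $x$ leaves is a polynomial $p(x)$ of degree at most $t-1$. By~\eqref{eq:psi}, we have $p(0)=0$ and $1\le p(x)\le R$ for $x=1,\dots,\alpha$. For $t=2$, this forces $R\ge\alpha$. In general,~\eqref{eq:markov} gives $R\ge\alpha/(2t^2)$ when $\alpha\ge2t^2$, and this bound is trivial otherwise. Parts (i) and (ii) of Lemma~\ref{lem:ratios} are now proved.

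\subsection{From Bipartite Graphs to General Graphs}
It remains to prove part (iii). Let $L=\lfloor(\alpha/t^2)^{1/3}\rfloor$. If $L<2$, then $R'_t=O(1)$ by part (ii) and we are done. So let $L\ge2$, in which case $R_t=\Theta(L^3)$.

Keep $\Phi$ and $\Psi$ from Section~\ref{sec:padding}. For a multigraph $K$ of maximum degree at most $\alpha$, let $\Psi^*(K)=\Psi(\widetilde K)/N$, where $\widetilde K$ is a bipartite $N$-lift of girth greater than $t$. By~\eqref{eq:imm}, $\Psi^*(K)$ is a fixed linear combination of the numbers $\imm(T,K)$ for trees $T$ on at most $t$ vertices. By~\eqref{eq:psi},
\[
 \mu^*(K)\le\Psi^*(K)\le R\mu^*(K).
\]

\paragraph{Removing the Fractional Gap.} Put $J=t^2L$ and $\alpha'=\alpha-JL\ge(1-1/L)\alpha$. Let $K$ be a simple graph of maximum degree at most $\alpha'$, and let $A$ be a barrier of $K$. For $0\le j\le J$, form $K_j$ by giving multiplicity $j$ to every edge that lies in a component of $K-A$ with at most $L$ vertices. Then $K_1=K$, and every $K_j$ has maximum degree at most $\alpha$.

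The function $p(j)=\Psi^*(K_j)$ is a polynomial of degree less than $t$. Indeed, once the vertex map of an immersion is fixed, choosing among parallel edges amounts to properly $j$-coloring a fixed graph on at most $t-1$ vertices. Also $0\le p(j)\le R\mu^*(K)\le2R\mu(K)$, and
\[
 \mu^*(K_0)\le|A|+\sum_{|C|>L}|C|/2\le(1+1/L)\mu(K).
\]
By~\eqref{eq:markov}, we have $p(1)\le p(0)+4R\mu(K)/L$. Hence
\begin{equation}\label{eq:integral}
 \mu(K)\le\Psi^*(K)\le(1+5/L)R\mu(K).
\end{equation}

\paragraph{Reducing the Degrees.} Let $G\in\cG$, and take the cap $\Delta=\alpha+\lfloor\alpha/L\rfloor$. Each light vertex $v$ independently selects a uniformly random set of $\min\{d_v,\alpha'\}$ of its edges. Let $K$ consist of the edges of $G-H$ that are selected at both ends, and define
\[
 \Phi'(G)=|H|+(\Delta/\alpha')^2\,\E[\Psi^*(K)] .
\]
The probability that an immersion in $G-H$ survives depends only on its image and on the degrees of the vertices in that image. So $\Phi'$ is $t$-local. Each edge survives with probability at least $(\alpha'/\Delta)^2$, so $\Phi'(G)\ge|H|+\mu(G-H)\ge\mu$. Lemma~\ref{lem:heavy} gives $|H|\le(2+2L)\mu$, and $\Delta/\alpha'=1+O(1/L)$. By~\eqref{eq:integral}, the ratio of $\Phi'$ is $R+O(R/L+L)$. Letting $R\to R_t$ completes the proof of Lemma~\ref{lem:ratios}.

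\section{The Space Lower Bound}\label{sec:lower}
This section proves Lemma~\ref{lem:lower}. Entropy, written $\Ent$, uses natural logarithms. We write unions of sets of matrix positions with $+$.

\subsection{Hiding Entries behind Stars}
View the positions of an $N\times N$ matrix as the edges of the complete bipartite graph between rows and columns. Let $\ell\ge1$ and $N\ge10\ell^2$. Choose $i,i'\in\{\ell,\dots,2\ell-1\}$ and $j\in\{0,\dots,\ell-1\}$ uniformly and independently. A \emph{mask} consists of $i$ stars with $\ell$ edges centered at rows, $i'$ such stars centered at columns, and $j$ single edges, all vertex-disjoint.

The next lemma concerns an observer who knows a short message about a random matrix and sees the entries outside a mask. Such an observer can say little about one further entry, and the guesses for two further entries are nearly uncorrelated.

\begin{lemma}\label{lem:mask}
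Let $Y$ be uniform on a subset of $\{0,1\}^{N\times N}$ of density at least $e^{-\sigma}$. Take a mask $S$ and two further positions $p,p'$, all vertex-disjoint. Place them by uniformly random permutations of the rows and of the columns, independently of $Y$. For each placement and each $q\in\{p,p'\}$, let
\[
 \beta_q=\E\bigl[(-1)^{Y_q}\bigm| \text{the entries of $Y$ outside }S+q\bigr].
\]
Then $\E[\beta_p^2]=O(\sigma/\ell^2)$ and $\E_{S,p,p'}\bigl[(\E_Y[\beta_p\beta_{p'}])^2\bigr]=O(\sigma/\ell^3)$.
\end{lemma}
\begin{proof}
For a set $S$ of positions, let $h(S)=|S|\ln2-\Ent(Y_S\mid Y_{\overline S})$. By the chain rule, the increments of $h$ are
\[
 h(p\mid S):=h(S+p)-h(S)=\ln2-\Ent(Y_p\mid Y_{\overline{S+p}}).
\]
They are nonnegative and do not increase as $S$ grows. So $h$ is monotone and submodular, with values in $[0,\sigma]$. The same is true of its average $\bar h$ over all row and column permutations. For $0\le j\le\ell$, let $\lambda_j$ be the mean of $\bar h(p\mid S)$ over $i$ and $i'$ when $S$ has $j$ single edges. Then $\lambda_0\ge\lambda_1\ge\dots\ge\lambda_\ell\ge0$.

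\emph{One entry.} Let $j=0$. Let $A$ and $B$ be stars with $\ell$ new leaves each, centered at the row and at the column of $p$ respectively. Submodularity and monotonicity give
\[
 \bar h(S+A+p)+\bar h(S+B+p)\ge\bar h(S+p)+\bar h(S+A+B).
\]
Rearranging, we obtain
\begin{equation}\label{eq:three}
\begin{split}
 \bar h(p\mid S)\le{}&\bar h(p\mid S+A)+\bar h(p\mid S+B)\\
 &+\bigl[\bar h(S+A)+\bar h(S+B)-\bar h(S)-\bar h(S+A+B)\bigr].
\end{split}
\end{equation}

To bound the first term, insert the $(i+1)\ell$ edges of the row-centered stars of $S+A$ one at a time, starting from the empty set. When an edge $q$ is inserted, some permutation of the rows and columns maps $q$ to $p$ and maps the earlier edges into $S+A$. So each insertion increases $\bar h$ by at least $\bar h(p\mid S+A)$. It follows that $\bar h(p\mid S+A)\le\sigma/\ell^2$. The second term is symmetric.

Write $\bar h_{i,i'}=\bar h(S)$. The bracket in~\eqref{eq:three} equals $\bar h_{i+1,i'}+\bar h_{i,i'+1}-\bar h_{i,i'}-\bar h_{i+1,i'+1}$. Its sum over the $\ell^2$ choices of $(i,i')$ telescopes to $\bar h_{2\ell,\ell}+\bar h_{\ell,2\ell}-\bar h_{\ell,\ell}-\bar h_{2\ell,2\ell}\le\sigma$. Hence $\lambda_0\le3\sigma/\ell^2$. Pinsker's inequality gives $\E_Y[\beta_p^2]\le2h(p\mid S)$, and the first claim follows.

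\emph{Two entries.} Fix a placement. Let $\chi_q=(-1)^{Y_q}$, and let $Y'$ denote the entries outside $S+p+p'$. Then $\E[\beta_q\mid Y']=\E[\chi_q\mid Y']$ for $q\in\{p,p'\}$, so
\[
 \E_Y[\beta_p\beta_{p'}]=\E_Y[\chi_p\chi_{p'}]+\E_Y\bigl[\Cov(\beta_p,\beta_{p'}\mid Y')-\Cov(\chi_p,\chi_{p'}\mid Y')\bigr].
\]
Given $Y'$, each covariance is between a function of $Y_p$ and a function of $Y_{p'}$, both bounded by $1$ in absolute value. By the inequalities of Pinsker and Jensen, the last expectation has absolute value at most $2\sqrt{2I}$, where
\[
 I=I(Y_p;Y_{p'}\mid Y')=h(p\mid S)-h(p\mid S+p').
\]
The mean of $I$ is $\frac1\ell\sum_{j<\ell}(\lambda_j-\lambda_{j+1})\le3\sigma/\ell^3$.

Finally, Pinsker's inequality gives $(\E_Y[\chi_p\chi_{p'}])^2\le2(2\ln2-\Ent(Y_p,Y_{p'}))$. Every position belongs to $\{p,p'\}$ with probability $2/N^2$. By Shearer's inequality, the mean of $\Ent(Y_p,Y_{p'})$ is at least $2\Ent(Y)/N^2\ge2\ln2-2\sigma/N^2$. Since $N^2\ge\ell^3$, the second claim follows.
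\end{proof}

\subsection{The Hard Distribution}
Let $(G_0,G_1)$ be a $(t,r)$-hard pair in $\cC$. Add isolated vertices so that both graphs have vertex set $[c]$. We first extend the equality of counts to some disconnected graphs:
\begin{equation}\label{eq:counts}
 \sub(F,G_0)=\sub(F,G_1)\qquad\text{whenever $\mu(F)<t$ or $F$ has at most $t$ edges.}
\end{equation}
For connected $F$ this is the hypothesis, since a connected graph with at most $t$ edges has no $t$ disjoint edges when $t\ge2$. Suppose that $F$ is the disjoint union of $F_1$ and $F_2$. The product of the counts of $F_1$ and $F_2$ is a positive multiple of the count of $F$, plus a fixed combination of counts of graphs obtained by identifying vertices of $F_1$ with vertices of $F_2$. Identification increases neither the matching size nor the number of edges. So~\eqref{eq:counts} follows by induction on the number of vertices.

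Let $\cD$ be the set of all graphs in $\cC$ on $[c]$, and let $\delta>0$ be a small constant. For $b\in\{0,1\}$, the distribution $\pi_b$ returns a random relabeling of $G_b$ with probability $1-\delta$, and a uniform member of $\cD$ otherwise. For $\theta\in[0,1]$, let $\pi_\theta=(1-\theta)\pi_0+\theta\pi_1$. Note that $\pi_\theta\ge\delta/|\cD|$ on $\cD$. M\"obius inversion gives
\begin{equation}\label{eq:difference}
 \pi_1(g)-\pi_0(g)=\sum_{F\supseteq g}(-1)^{|F|-|g|}z_F,\qquad\text{where } z_F=\Pr_{g'\sim\pi_1}[g'\supseteq F]-\Pr_{g'\sim\pi_0}[g'\supseteq F].
\end{equation}
If $z_F\ne0$, then $F\in\cD$, and by~\eqref{eq:counts} $F$ contains a matching of size $t$ and at least one more edge.

Take disjoint vertex sets $V_1,\dots,V_c$ of size $N=\lfloor n/c\rfloor$. Let $k=\lfloor\sqrt N\rfloor$ and $\ell=\lfloor\delta k\rfloor$. The stream with parameter $\theta$ is generated as follows.
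\begin{enumerate}
\item Choose a \emph{layout}. It has $k$ \emph{sites}, each consisting of one vertex from every $V_a$. For each pair $e=\{a,b\}\subseteq[c]$, it also has a mask $S_e\subseteq V_a\times V_b$ with independently chosen parameters. All sites and masks are vertex-disjoint, which is possible for small $\delta$. They are placed by independent uniform permutations of $V_1,\dots,V_c$. Let $p_{e,i}$ be the position in $V_a\times V_b$ that belongs to site $i$.
\item Draw $g_1,\dots,g_k$ independently from $\pi_\theta$. For each $e$, draw a matrix $Y^e\in\{0,1\}^{V_a\times V_b}$. Its entry at $p_{e,i}$ is $\one[e\in g_i]$, and its other entries are independent fair bits.
\item Insert the edges indicated by the matrices $Y^e$, one matrix after another. Then delete every inserted edge that belongs neither to a mask nor to a site. Use a fixed order throughout.
\end{enumerate}

The final graph is a disjoint union of $g_1,\dots,g_k$ and at most $5c^2\ell$ stars, so it lies in $\cC$. With probability $1-o(1)$, its matching size is at least $(1-2\delta)k\mu(G_1)$ when $\theta=1$, and at most $k(\mu(G_0)+7c^2\delta)$ when $\theta=0$. For small $\delta$, these bounds differ by a factor greater than $r$. Thresholding an $r$-approximation therefore gives a bit $\psi$ with
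\begin{equation}\label{eq:advantage}
 \E_1[\psi]-\E_0[\psi]\ge1/4,
\end{equation}
where $\E_\theta$ refers to the stream with parameter $\theta$. Fix the coins of the algorithm so that~\eqref{eq:advantage} still holds, and suppose that it uses $s\ge1$ bits.

\subsection{Bounding the Advantage}
Let $\Pi$ be the list of memory states reached after the insertion of each matrix. The inputs that lead to a given $\Pi$ form a product set $\prod_e\mathcal A_e$. The bit $\psi$ is determined by $\Pi$, the layout, and the entries outside the masks and sites. Let $\beta_{e,i}$ be the mean of $(-1)^{Y(p_{e,i})}$ over all $Y\in\mathcal A_e$ that agree with $Y^e$ outside $S_e+p_{e,i}$.

\paragraph{The Derivative.} Differentiating the product measure and using~\eqref{eq:difference} gives
\[
 \frac{d}{d\theta}\E_\theta[\psi]=\sum_F(-1)^{|F|}z_F\sum_{i=1}^k\E_\theta\Bigl[\psi\,\frac{\one[g_i\subseteq F]}{\pi_\theta(g_i)}\,(-1)^{|g_i|}\Bigr].
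\]
Fix $F$ with $z_F\ne0$, and fix $i$. Up to the factor $2^{|F|}$, the weight $\one[g_i\subseteq F]/\pi_\theta(g_i)$ changes the law of $g_i$ to that of a uniform subset of $F$. Under the changed law, condition on the layout, on $\Pi$, and on all entries except those in $S_e+p_{e,i}$ for $e\in F$. This fixes $\psi$. The remaining entries were independent fair bits before we conditioned on $\Pi$. By the product structure, the conditional mean of $(-1)^{|g_i|}$ is $\prod_{e\in F}\beta_{e,i}$. The inner sum therefore equals $\E_\theta[\psi\sum_iZ_i]$, where
\[
 Z_i=\frac{\one[g_i\subseteq F]}{\pi_\theta(g_i)}\prod_{e\in F}\beta_{e,i}.
\]
By Cauchy--Schwarz and the symmetry between sites,
\begin{equation}\label{eq:second}
 \Bigl(\E_\theta\Bigl[\psi\sum_iZ_i\Bigr]\Bigr)^2\le k\,\E_\theta[Z_1^2]+k^2\,\bigl|\E_\theta[Z_1Z_2]\bigr| .
\end{equation}

\paragraph{The Second Moment.} Let $\E'$ refer to the experiment in which $g_1$ and $g_2$ are instead independent and uniform over all graphs on $[c]$. Then
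\[
 \E_\theta[Z_1^2]\le O(1)\cdot\E'\Bigl[\prod_{e\in F}\beta_{e,1}^2\Bigr],\qquad
 \E_\theta[Z_1Z_2]=4^{\binom c2}\,\E'\Bigl[\one[g_1\cup g_2\subseteq F]\prod_{e\in F}\beta_{e,1}\beta_{e,2}\Bigr].
\]
In this experiment, condition on the locations of sites $3,\dots,k$ and on all entries in their rows and columns. What remains of the matrices is uniformly random and independent of the rest of the layout.

Now condition also on $\Pi$. Let $\sigma=\ln(1/\Pr[\Pi])$, where the probability is taken under the previous conditioning. The remaining matrices are independent, and each is uniform on a set of density at least $e^{-\sigma}$. So Lemma~\ref{lem:mask} applies to each of them, with $\beta_p=\beta_{e,1}$ and $\beta_{p'}=\beta_{e,2}$. Moreover, the placements $(S_e,p_{e,1},p_{e,2})$ for vertex-disjoint pairs $e$ are independent, because they use different permutations.

Let $M\subseteq F$ be a matching of size $t$, and let $e_0\in F\setminus M$. We bound the factors outside $M$ by $1$. The conditional mean of $\prod_{e\in F}\beta_{e,1}^2$ is then $O((\sigma/\ell^2)^t)$.

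For the cross term, let $\kappa_e$ be the mean of $\beta_{e,1}\beta_{e,2}$ when the layout is fixed as well. The indicator $\one[g_1\cup g_2\subseteq F]$ depends only on the matrices with $e\notin F$. So the conditional mean of the cross term has absolute value at most
\[
 \E\Bigl[|\kappa_{e_0}|\prod_{e\in M}|\kappa_e|\Bigr]\le\Bigl(\E[\kappa_{e_0}^2]\prod_{e\in M}\E[\kappa_e^2]\Bigr)^{1/2}=O\bigl((\sigma/\ell^3)^{(t+1)/2}\bigr),
\]
where the expectations are over the layout.

There are $2^{O(s)}$ possible lists $\Pi$, so $\sigma$ exceeds $O(s)+x$ with probability at most $e^{-x}$. Hence $\E[\sigma^j]=O(s^j)$ for every fixed $j>0$. Since $\ell=\Theta(k)$, the right side of~\eqref{eq:second} is
\[
 O\bigl(k(s/k^2)^t+k^2(s/k^3)^{(t+1)/2}\bigr).
\]
If $s\le\eta k^{2-1/t}$ with $\eta\le1$, this is $O(\eta+\eta k^{-(t-1)^2/(2t)})=O(\eta)$. There are $O(1)$ choices of $F$, so the derivative of $\E_\theta[\psi]$ is $O(\sqrt\eta)$ for all $\theta$. For a small constant $\eta$, this contradicts~\eqref{eq:advantage}. Thus $s=\Omega(k^{2-1/t})=\Omega(n^{1-1/(2t)})$, which proves Lemma~\ref{lem:lower}.

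\section{The Existence of Hard Pairs}\label{sec:pairs}
This section proves Lemma~\ref{lem:pairs}. By increasing $r$ slightly, we may assume that it is rational. Suppose that $\cC\in\{\cB,\cG\}$ contains no $(t,r)$-hard pair. We show that $r\ge R_{t-1}$ if $\cC=\cB$, and that $r\ge\rho_\alpha$ if $\cC=\cG$ and $t=2$.

\subsection{Duality}
Let $\cC_c$ be the set of isomorphism types of connected graphs in $\cC$ with between $2$ and $c$ vertices. Consider the linear system
\[
 \mu(G)\le\sum_{F\in\cC_c:\ \mu(F)<t}\gamma_F\sub(F,G)\le r\mu(G)\qquad(G\in\cC_c)
\]
in the unknowns $\gamma_F$. If it is infeasible, Farkas' lemma gives nonnegative integers $x_G,y_G$ such that $\sum_G(y_G-x_G)\sub(F,G)=0$ for all these $F$, and $\sum_Gy_G\mu(G)>r\sum_Gx_G\mu(G)$. The disjoint unions with multiplicities $x_G$ and $y_G$ would then form a hard pair.

So the system is feasible for every $c$. By~\eqref{eq:mobius}, each $\gamma_F$ is bounded independently of $c$. Passing to a diagonal subsequence, we obtain a graph invariant $\Gamma(G)=\sum_{F\subseteq E}\gamma_F$ such that
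\begin{equation}\label{eq:gamma}
 \mu\le\Gamma\le r\mu\ \text{ on }\cC,\qquad\text{and $\gamma_F=0$ unless $F$ is connected and $1\le\mu(F)<t$.}
\end{equation}

\subsection{The Case \texorpdfstring{$t=2$}{t=2}}
The connected graphs with matching size one are the stars and the triangle. Hence $\Gamma(G)=\sum_v\varphi(d_v)+\gamma\sub(K_3,G)$ for some function $\varphi$ with $\varphi(0)=0$ and some constant $\gamma$. We apply~\eqref{eq:gamma} to a few graphs and let $N\to\infty$.
\begin{itemize}
\item A single edge gives $\varphi(1)\ge1/2$, and $K_{1,N}$ gives $\varphi(N)=-N\varphi(1)+O(1)$.
\item For $d\le\alpha$, the graph $K_{d,N}$ then gives $\varphi(d)=d\varphi(1)\ge d/2$.
\item Attach a leaf to each of the $N$ vertices on the large side of $K_{\alpha,N}$. This graph has a matching of size $N$, so $\varphi(D)\ge1+(\alpha-1)\varphi(1)\ge D/2$.
\end{itemize}
Thus $\Gamma(K_{1,D})\ge D$, and so $r\ge\alpha+1=R_1$. This also covers $\rho_1=2$.

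Now let $\cC=\cG$ and $\alpha\ge2$. Join the two vertices on the small side of $K_{2,N}$. The resulting graph is in $\cG$ and has $\Gamma=\gamma N+O(1)$, so $\gamma=0$. Every graph of maximum degree at most $D$ lies in $\cG$, because $\min\{\binom j2,Dj/2\}\le\alpha(j-1)$ for all $j\ge1$. Such a graph therefore satisfies $m\le\Gamma\le r\mu$.

It remains to use the extremal graphs of Chv\'atal and Hanson~\cite{CH}. For odd $\alpha$, take $K_{D+1}$, which has $m/\mu=D+1$. For even $\alpha$, delete a minimum edge cover from $K_{D+2}$. This leaves $(D(D+2)-1)/2$ edges, and $\mu\le(D+1)/2$. In both cases $r\ge\rho_\alpha$.

\subsection{The Case \texorpdfstring{$t\ge3$}{t>=3}}
Let $\cC=\cB$. The graphs $F$ in~\eqref{eq:gamma} can be arbitrarily large and can pass through heavy vertices, so $\Gamma$ need not be local. We make it local by attaching many leaves to the heavy vertices.

Let $G\in\cB$, and let $U\subseteq V$ be a set of \emph{marked} vertices. Obtain $G^{U,d}\in\cB$ by attaching new leaves to each marked vertex until its degree is exactly $d$. For large $d$, its matching size is $|U|+\mu(G-U)$. There are countably many pairs $(G,U)$, so along some sequence of values $d\to\infty$, all the limits $\Gamma^\circ(G,U)=\lim\Gamma(G^{U,d})$ exist. They are additive over components and satisfy
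\begin{equation}\label{eq:circ}
 |U|+\mu(G-U)\le\Gamma^\circ(G,U)\le r\bigl(|U|+\mu(G-U)\bigr).
\end{equation}
Let $a$ be the value of $\Gamma^\circ$ on a single marked vertex.

\paragraph{Trees Split at Marked Vertices.} Let $T$ be a marked tree, let $u$ be a marked vertex, and let $B_1,\dots,B_j$ be the components of $T-u$. For $x\in\mathbb Z_{\ge0}^j$, let $T(x)$ be the marked tree in which $x_i$ copies of $B_i$ hang from $u$. After the leaves have been attached, $u$ has degree $d$ whatever $x$ is.

Group the subgraphs $F$ of the padded tree by the set of padded branches in which $F$ has an edge. Edges at $u$ belong to no branch. If $\gamma_F\ne0$, this set has fewer than $t$ members, since edges in different branches are disjoint. The total contribution of a group depends only on $d$ and on the number $y_i$ of copies of each $B_i$ in its set. So the value of $\Gamma$ has the form $\sum_{|y|<t}c_{y,d}\prod_i\binom{x_i}{y_i}$.

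It follows that $\Gamma^\circ(T(x))$ is a polynomial in $x$. By~\eqref{eq:circ}, it grows at most linearly on $\mathbb Z_{\ge0}^j$, and so it is affine. Comparing its values at $0$, at the unit vectors and at $(1,\dots,1)$ shows that $\Gamma^\circ-a|U|$ is unchanged when $u$ is split into one marked leaf for each of its edges.

Split every marked vertex in this way. One kind of piece is an edge with both ends marked. Let $b$ be the value of $\Gamma^\circ-a|U|$ on it. The other pieces correspond to the components $C$ of $T-U$, and each is determined by $C$ with its vertices labeled by their degrees in $T$. Define $\phi$ on such labeled trees recursively, so that the value on the piece of $C$ is the sum of $\phi(X)$ over the nonempty connected sets $X\subseteq C$. Then every forest $G$ satisfies
\begin{equation}\label{eq:split}
 \Gamma^\circ(G,U)=a|U|+b\,e(U)+\sum_{\text{connected }X\subseteq V\setminus U}\phi(X).
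\end{equation}

\paragraph{Large Terms Vanish.} Fix a tree $G$, and view both sides of~\eqref{eq:split} as multilinear polynomials in the variables $\one[v\notin U]$. A subgraph $F$ of $G^{V,d}$ is present in $G^{U,d}$ exactly when $U$ contains all the vertices at which $F$ uses a new leaf. There are at most $\mu(F)$ such vertices. So the left side has degree less than $t$. On the right side, $a|U|+b\,e(U)$ has degree at most $2<t$. Comparing coefficients gives $\phi(X)=0$ whenever $|X|\ge t$. From now on, we restrict the sum in~\eqref{eq:split} to $|X|<t$.

\paragraph{Graphs of Large Girth.} Identity~\eqref{eq:split} extends to every $G\in\cB$ whose girth is large in terms of $t$. To see this, fix $V$ and $U$, and view both sides as functions of a subset of the edges of $G$. Every $F$ with $\gamma_F\ne0$ has diameter less than $2t$, and we charge it to its first vertex in $V$. The total charged to a vertex $v$ depends only on the edges of $G$ within distance $2t$ of $v$, and these edges form a tree. Each term on the right side likewise depends only on the edges of a subtree of $G$. So the difference of the two sides is a multilinear polynomial in the edge indicators whose monomials are all forests. It vanishes on every forest, and hence it is zero.

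\paragraph{The Local Statistic.} Fix a cap $\Delta\ge4\alpha$. Given $G\in\cB$, delete the edges inside $H$ and take an $N$-lift $\widetilde G$ of large girth. Let $\widetilde H$ consist of the copies of the vertices of $H$. By~\eqref{eq:imm} and~\eqref{eq:split},
\[
 \Phi(G):=\frac{\Gamma^\circ(\widetilde G,\widetilde H)}{N}=a|H|+\sum_T\frac{\phi(T)}{|\Aut(T)|}\imm(T,G-H).
\]
Here $T$ ranges over labeled trees with fewer than $t$ vertices, and the vertices of $G-H$ are labeled by their degrees in $G$. The image of each immersion is a connected set of at most $t-1$ light vertices, so $\Phi$ is $(t-1)$-local.

Since $G$ is bipartite, $\mu(\widetilde G-\widetilde H)=N\mu(G-H)$. By~\eqref{eq:circ} and Lemma~\ref{lem:heavy}, the statistic $\Phi$ has ratio $r(1+12\alpha/\Delta)$ on $\cB$. Letting $\Delta\to\infty$ gives $R_{t-1}\le r$, which completes the proof of Lemma~\ref{lem:pairs}.

\end{document}
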